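\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\atanh}{\operatorname{atanh}}

\begin{document}
\title{A short algebraic proof of the spectral radius condition for the
Sum-Product Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mooij and Kappen showed that the Sum-Product Algorithm on a discrete factor
graph converges to a unique fixed point whenever a matrix of potential
strengths has spectral radius below one. We give a short, self-contained proof
of this theorem, with the same constants, for factors of any size that may
contain zeros. The contraction estimate comes from one factorization and the
Cauchy--Schwarz inequality for two terms. No derivative, extremal problem or
fixed point theorem is needed, and Birkhoff's contraction theorem is not
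assumed. The resulting error bound is uniform in the initial messages, which
lets us extend the theorem to messages containing zeros.
\end{abstract}

\begin{IEEEkeywords}
Belief propagation, factor graphs, convergence, spectral radius, Hilbert's
projective metric
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} Sum-Product Algorithm \cite{KFL}, or Loopy Belief
Propagation (LBP), estimates the marginals of a graphical model by repeatedly
updating messages on the edges of a graph. It is a standard method in decoding,
computer vision and statistical physics. When the graph has cycles, the
messages may oscillate, or their limit may depend on how they were initialized.
One would therefore like to read off from the factors that neither can happen.

Mooij and Kappen \cite{MK} gave such a test for arbitrary discrete factor
graphs; for positive pairwise factors it was found independently by Ihler,
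Fisher and Willsky \cite{IFW}. An explicit nonnegative matrix $A$ records how
strongly each message can influence each other message, and LBP converges if
the spectral radius $\rho(A)$ is less than $1$. The hard step is to show that
the entries of $A$ do bound these influences. In \cite{MK} this is done by
maximizing a quotient norm of the Jacobian of the update. One can also appeal
to Birkhoff's contraction theorem \cite{Birkhoff,GT}, which moves the difficulty
into the proof of that theorem.

In this work we carry out the hard step in a few lines of algebra. We measure
the distance between two messages by the same expression that defines the
strength of a factor; this is the bounded form of Hilbert's metric studied by
Cohen and Fausti \cite{CF}. After an update, the numerator of this expression
factorizes and its denominator is controlled by Cauchy--Schwarz. Since
distances never exceed $1$, convergence then follows directly from $A^n\to0$.

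The proof consists of Lemmas \ref{lem:linear} and \ref{lem:step} and Theorem
\ref{thm:main}, which contains Theorems 3, 4 and 5 of \cite{MK}.\footnote{Numbers
of statements and sections of \cite{MK} refer to the arXiv version.} Theorem
\ref{thm:zeros} then removes the restrictions on zeros.

\section{Background}

We use the notation of \cite{MK} where possible.

\subsection{Graphical model}

Finitely many variables $x_i$ take values in finite sets $\mathcal X_i$ and
have the joint distribution
\[
\Pr(x)=\frac1Z\prod_{I\in\mathcal I}\psi^I(x_I).
\]
Each $I\in\mathcal I$ is a set of variable indices and each factor $\psi^I$ is
nonnegative. We write $N_j=\{J\in\mathcal I:j\in J\}$. Until Section
\ref{sec:zeros} we make the assumption of \cite[Thm.~5]{MK}:
\begin{equation}\label{eq:support}
\sum_{x_{I\setminus i}}\psi^I(x_i,x_{I\setminus i})>0
\quad\text{for all } i\in I\in\mathcal I,\ x_i\in\mathcal X_i .
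\end{equation}
For a factor of one variable this means strict positivity. Strictly positive
factors always satisfy \eqref{eq:support}.

\subsection{Loopy Belief Propagation}

A \emph{message vector} $\mu$ consists of one probability vector $\mu^{I\to i}$
on $\mathcal X_i$ for each $i\in I\in\mathcal I$. Parallel LBP iterates the map
$f$ given by
\begin{equation}\label{eq:update}
f(\mu)^{I\to i}(x_i)\propto\sum_{x_{I\setminus i}}\psi^I(x_I)
\prod_{j\in I\setminus i}\ \prod_{J\in N_j\setminus I}\mu^{J\to j}(x_j),
\end{equation}
where each new message is normalized to have sum $1$. As in \cite{MK}, messages
are strictly positive, again until Section \ref{sec:zeros}. By
\eqref{eq:support}, $f$ is a continuous map from the set of positive message
vectors to itself.

\subsection{Potential strength}

For $p,q\ge0$ put
\[
c(p,q):=\frac{\sqrt p-\sqrt q}{\sqrt p+\sqrt q},\qquad c(0,0):=0,
\]
so that
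\begin{equation}\label{eq:diff}
p-q=c(p,q)\,(\sqrt p+\sqrt q)^2 .
\end{equation}
For $\kappa\in[0,1]$, the inequality $c(p,q)\le\kappa$ is equivalent to
$(1-\kappa)^2p\le(1+\kappa)^2q$, which is linear in $(p,q)$. Such inequalities
can therefore be summed with any weights $w_k\ge0$:
\begin{equation}\label{eq:sum}
c(p_k,q_k)\le\kappa\ \text{ for all }k
\quad\Longrightarrow\quad
c\Big(\sum_kw_kp_k,\sum_kw_kq_k\Big)\le\kappa .
\end{equation}

For distinct $i,j\in I$, let $\psi^I_{\alpha\beta\gamma}$ be the value of
$\psi^I$ at $x_i=\alpha$, $x_j=\beta$, $x_{I\setminus\{i,j\}}=\gamma$. The
\emph{potential strength} of \cite{MK} is
\begin{equation}\label{eq:strength}
N(\psi^I,i,j):=\max_{\alpha\ne\alpha'}\ \max_{\beta\ne\beta'}\
\max_{\gamma,\gamma'}\
c\big(\psi^I_{\alpha\beta\gamma}\psi^I_{\alpha'\beta'\gamma'},\,
\psi^I_{\alpha'\beta\gamma}\psi^I_{\alpha\beta'\gamma'}\big),
\end{equation}
an empty maximum being $0$. Exchanging $\alpha$ and $\alpha'$ changes the sign
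of a term, so the strength lies in $[0,1]$, and the convention $c(0,0)=0$ just
discards the terms of the form $0/0$. Finally, let
\begin{equation}\label{eq:A}
A_{I\to i,J\to j}:=
\begin{cases}
N(\psi^I,i,j)&\text{if } j\in I\setminus i \text{ and } J\in N_j\setminus I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Special case: one incoming message}

If only one incoming message varies, then \eqref{eq:update} is, up to
normalization, multiplication by a nonnegative matrix $M$. We treat this case
first. In analogy with \eqref{eq:strength}, set
\[
N(M):=\max_{\alpha,\alpha',\beta,\beta'}
c\big(M_{\alpha\beta}M_{\alpha'\beta'},\,M_{\alpha'\beta}M_{\alpha\beta'}\big)
\in[0,1].
\]
The terms with $\alpha=\alpha'$ or $\beta=\beta'$ are zero.

\subsection{A bounded distance}

The distance between positive vectors $u$ and $v$ is the strength of the matrix
with columns $u$ and $v$:
\[
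d(u,v):=\max_{\alpha,\alpha'}c(u_\alpha v_{\alpha'},\,u_{\alpha'}v_\alpha).
\]
Equivalently,
\[
d(u,v)=c(t,1)=\tanh\big(\tfrac14\log t\big),\qquad
t=t(u,v):=\frac{\max_\alpha u_\alpha/v_\alpha}{\min_\alpha u_\alpha/v_\alpha}.
\]
Thus $0\le d<1$, and rescaling $u$ or $v$ does not change $d$. The triangle
inequality holds because $t(u,v')\le t(u,v)\,t(v,v')$ and
$\tanh(r+s)\le\tanh r+\tanh s$ for $r,s\ge0$. If $u$ and $v$ both have sum $1$,
then $1$ lies between the smallest and the largest ratio $u_\alpha/v_\alpha$,
so
\begin{equation}\label{eq:log}
\max_\alpha|\log u_\alpha-\log v_\alpha|\le\log t=4\atanh d(u,v).
\end{equation}

\subsection{The basic inequality}

The following inequality is a known sharpening of Birkhoff's theorem
\cite[Thm.~2.6]{CF}. Our simplification lies in its proof.

\begin{lemm}\label{lem:linear}
Let $M$ be a nonnegative matrix without a zero row. For all positive vectors
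$u,v$,
\[
d(Mu,Mv)\le N(M)\,d(u,v).
\]
\end{lemm}

\begin{IEEEproof}
Let $t=t(u,v)$ and rescale $u$ so that every ratio $u_\beta/v_\beta$ lies in
$[1,t]$. Writing each ratio as a convex combination of $1$ and $t$ gives
vectors $y,z\ge0$ with
\[
v=y+z,\qquad u=y+tz .
\]
Fix $\alpha,\alpha'$. Let $a,a'$ be the entries of $My$ in these two positions,
and $b,b'$ those of $Mz$. We must bound $c(P,Q)$, where
\begin{align*}
P&:=(Mu)_\alpha(Mv)_{\alpha'}=(a+tb)(b'+a'),\\
Q&:=(Mu)_{\alpha'}(Mv)_\alpha=(a'+tb')(b+a).
\end{align*}
The cross terms
\begin{align*}
p&:=ba'=\sum_{\beta,\beta'}z_\beta y_{\beta'}\,M_{\alpha\beta}M_{\alpha'\beta'},\\
q&:=b'a=\sum_{\beta,\beta'}z_\beta y_{\beta'}\,M_{\alpha'\beta}M_{\alpha\beta'}
\end{align*}
satisfy $c(p,q)\le N(M)$ by \eqref{eq:sum}. Cauchy--Schwarz gives
$\sqrt P\ge\sqrt q+\sqrt{tp}$ and $\sqrt Q\ge\sqrt p+\sqrt{tq}$. Expanding
$P-Q$, and adding these two inequalities, we get
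\begin{equation}\label{eq:key}
P-Q=(t-1)(p-q),\qquad
\sqrt P+\sqrt Q\ge(\sqrt t+1)(\sqrt p+\sqrt q).
\end{equation}
Hence, by \eqref{eq:diff},
\begin{align*}
P-Q&=c(t,1)\,c(p,q)\,(\sqrt t+1)^2(\sqrt p+\sqrt q)^2\\
&\le d(u,v)\,N(M)\,(\sqrt P+\sqrt Q)^2 .
\end{align*}
Since $P,Q>0$, this says that $c(P,Q)\le N(M)\,d(u,v)$.
\end{IEEEproof}

\section{General case}

For positive message vectors $\mu,\nu$, let $D(\mu,\nu)$ be the column vector
with entries $d(\mu^{I\to i},\nu^{I\to i})$. Inequalities between vectors are
meant entrywise. Note that $D(\mu,\nu)\le\one$, the vector of ones.

\subsection{One parallel update}

We change one message at a time, as is done for multilinear maps in \cite{GT}.

\begin{lemm}\label{lem:step}
For all positive message vectors $\mu,\nu$,
\[
D\big(f(\mu),f(\nu)\big)\le A\,D(\mu,\nu).
\]
\end{lemm}

\begin{IEEEproof}
Turn $\mu$ into $\nu$ by replacing its messages one by one. The distance
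vectors of these steps add up to $D(\mu,\nu)$. By the triangle inequality, we
may therefore assume that $\mu$ and $\nu$ differ only in the message $J\to j$.

Fix $I\to i$. Unless $j\in I\setminus i$ and $J\in N_j\setminus I$, the changed
message does not occur in \eqref{eq:update}, and the two outputs agree.
Otherwise it occurs exactly once, and the outputs are proportional to
$M\mu^{J\to j}$ and $M\nu^{J\to j}$, where
\[
M_{\alpha\beta}=\sum_\gamma\psi^I_{\alpha\beta\gamma}\,w_{\beta\gamma}
\]
and $w_{\beta\gamma}>0$ is the product of the other incoming messages. By
\eqref{eq:support}, $M$ has no zero row. For $\alpha\ne\alpha'$ and
$\beta\ne\beta'$, apply \eqref{eq:sum} to the pairs in \eqref{eq:strength},
summing over $\gamma,\gamma'$ with weights
$w_{\beta\gamma}w_{\beta'\gamma'}$. The two sums are
$M_{\alpha\beta}M_{\alpha'\beta'}$ and $M_{\alpha'\beta}M_{\alpha\beta'}$, so
$N(M)\le N(\psi^I,i,j)$. Lemma \ref{lem:linear} finishes the proof.
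\end{IEEEproof}

\subsection{Convergence}

We can now prove the theorem of Mooij and Kappen, together with an explicit
error bound.

\begin{theo}\label{thm:main}
Assume \eqref{eq:support}, and suppose that the matrix \eqref{eq:A} satisfies
$\rho(A)<1$. Then LBP has exactly one positive fixed point $\mu_\infty$, and it
converges to $\mu_\infty$ from every positive $\mu$. Moreover,
\begin{equation}\label{eq:rate}
D\big(f^n(\mu),\mu_\infty\big)\le A^n\one\qquad\text{for all }n\ge0 .
\end{equation}
\end{theo}

\begin{IEEEproof}
Since $A$ is nonnegative, Lemma \ref{lem:step} gives
\begin{equation}\label{eq:forget}
D\big(f^n(\mu),f^n(\nu)\big)\le A^n\one
\end{equation}
for all positive $\mu,\nu$, and $A^n\to0$ because $\rho(A)<1$. Take
$\nu=f^m(\mu)$ with $m$ arbitrary. By \eqref{eq:log}, the sequence
$\log f^n(\mu)$ is Cauchy. So $f^n(\mu)$ has a positive limit $\mu_\infty$,
which is a fixed point by continuity. Taking $\nu=\mu_\infty$ in
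\eqref{eq:forget} proves \eqref{eq:rate} for every starting point, and hence
both convergence and uniqueness.
\end{IEEEproof}

By \eqref{eq:log} and \eqref{eq:rate}, the error in the log-messages is
$O\big((\rho(A)+\epsilon)^n\big)$ as $n\to\infty$, for every $\epsilon>0$,
uniformly in the initial messages.

\subsection{Special cases}

\subsubsection{Column sums and trees}
The largest column sum of $A$ is an upper bound for $\rho(A)$. Theorem
\ref{thm:main} therefore applies if
\[
\max_{J\to j}\sum_{I\in N_j\setminus J}\ \sum_{i\in I\setminus j}
N(\psi^I,i,j)<1,
\]
which is \cite[Thm.~3]{MK}. It also applies to every tree. Indeed, a nonzero
entry of $A^n$ requires a non-backtracking walk of length at least $n$ in the
factor graph, so on a tree $A$ is nilpotent.

\subsubsection{Binary variables with pairwise interactions}
For $x_i=\pm1$, with factors $e^{J_{ij}x_ix_j}$ and $e^{\theta_ix_i}$, the
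strength of a pair factor is $\tanh|J_{ij}|$. This gives \cite[Cor.~3]{MK}.

The separate refinement for local evidence, \cite[Cor.~4]{MK}, rests on a
one-variable computation, which we recall for completeness. Fix the messages of
the single-variable factors at their constant values, and write the message
from $\{i,j\}$ to $j$ as a multiple of $\exp(\lambda^{i\to j}x_j)$. The update
replaces $\lambda^{i\to j}$ by
\[
g(h)=\frac12\log\frac{\cosh(h+J_{ij})}{\cosh(h-J_{ij})},\qquad
h=\theta_i+\sum_{k}\lambda^{k\to i},
\]
where $k$ runs over the neighbors of $i$ other than $j$. We have
$|g|\le|J_{ij}|$ and $g'(h)=\sinh2J_{ij}/(\cosh2J_{ij}+\cosh2h)$. Suppose that
after $m$ updates $h$ lies in an interval at distance $h_*^{i\setminus j}$ from
$0$, whatever the initial messages. Define
\[
A'_{i\to j,k\to i}:=
\frac{\sinh2|J_{ij}|}{\cosh2J_{ij}+\cosh2h_*^{i\setminus j}}
\]
for the same $k$, and let the other entries of $A'$ be $0$. By the mean value
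theorem, any two runs differ at time $m+1+n$ by at most
$2\max|J_{ij}|\,(A')^n\one$. If $\rho(A')<1$, the argument following
\eqref{eq:forget} again gives convergence to a unique fixed point.

\subsection{Messages containing zeros}\label{sec:zeros}

Messages with zero entries are left aside in \cite[Sec.~IV-E]{MK}. They arise,
for instance, when a variable is observed exactly. The uniformity of
\eqref{eq:rate} makes them easy to handle.

Drop \eqref{eq:support} and allow arbitrary probability vectors as messages.
Then $f(\mu)$ is defined provided no right-hand side of \eqref{eq:update}
vanishes for all $x_i$. Call $\mu$ \emph{admissible} if $f^n(\mu)$ is defined
for all $n$.

\begin{theo}\label{thm:zeros}
Let the factors be nonnegative, with $Z>0$ and $\rho(A)<1$. Then every positive
message vector is admissible, $f$ has exactly one fixed point, and LBP
converges to it from every admissible message vector.
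\end{theo}

\begin{IEEEproof}
Choose $x^*$ with $\Pr(x^*)>0$. An update preserves the property that
$\mu^{I\to i}(x_i^*)>0$ for all $I\to i$, so positive vectors are admissible.

The supports of the new messages depend only on the supports of the old ones,
and they do so monotonically (compare \cite{DM}). For positive $\mu$, the
supports of $f^n(\mu)$ are thus independent of $\mu$ and can only shrink as $n$
grows. From some time $k$ on, they equal fixed nonempty sets $S^{I\to i}$. The
set $\mathcal S$ of message vectors with exactly these supports is mapped into
itself by $f$.

View each message as a positive vector on its support. Then Lemma
\ref{lem:step} holds on $\mathcal S$ with the same $A$. Indeed, the intermediate
vectors in its proof stay in $\mathcal S$, and \eqref{eq:sum} only needs
$w_{\beta\gamma}\ge0$. The matrix $M$ is replaced by its submatrix with rows
$S^{I\to i}$ and columns $S^{J\to j}$, which has no zero row and has strength at
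most $N(M)$.

The proof of Theorem \ref{thm:main} now yields a fixed point
$\mu_\infty\in\mathcal S$ with $D(f^{k+n}(\mu),\mu_\infty)\le A^n\one$ for all
positive $\mu$. By \eqref{eq:log}, there are numbers $\epsilon_n\to0$ such that
\[
\|f^n(\mu)-\mu_\infty\|_\infty\le\epsilon_n
\qquad\text{for all positive }\mu .
\]
An admissible $\mu$ is a limit of positive vectors, and $f^n$ is continuous at
$\mu$ because no normalizing sum vanishes along its orbit. So the same bound
holds for every admissible $\mu$. Every fixed point is admissible, and therefore
equals $\mu_\infty$.
\end{IEEEproof}

\section{Comparison with other work}

\subsection{Comparison with work of Mooij and Kappen}

The convergence criterion and the strength \eqref{eq:strength} are due to
\cite{MK}. The proof there passes to log-messages modulo constants and develops
quotient norms for block operators (Sections IV-A and IV-B and Appendix~A). It
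bounds the Jacobian by solving a maximization problem over the extreme points
of slices of a simplex (Section IV-C and Appendix~B). The mean value theorem
and Banach's theorem are then applied to an iterate of the update, and factors
with zeros need a further limiting argument.

None of these steps occurs in our proof of Theorem \ref{thm:main}. The
computation in \cite{MK} does give one more piece of information: it identifies
the strength as the exact value of a supremum. Convergence needs only an upper
bound, and we have proved only that.

\subsection{Comparison with work of Ihler \emph{et al.}}

Ihler, Fisher and Willsky \cite{IFW} treat positive pairwise factors. They
measure message errors by a dynamic range, which is a power of $t(u,v)$, and
they already work with finite perturbations. Their bound for a single update,
obtained by solving an extremal problem, can be rewritten as Lemma
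\ref{lem:linear} for positive matrices. Thus \eqref{eq:key} also gives a direct
proof of that bound for discrete variables.

\subsection{Comparison with work on Hilbert's metric}

The quantity $\log t(u,v)$ is Hilbert's projective metric, and $N(M)$ is
Birkhoff's contraction coefficient \cite{Birkhoff}. Carli \cite{Carli} applied
Birkhoff's theorem to LBP on a single loop. The closest general result is that
of Gautier and Tudisco \cite{GT}. They extend Birkhoff's theorem to multilinear
maps by changing one argument at a time, and combine it with a fixed point
theorem of Perov's type for Lipschitz matrices of spectral radius below $1$.
Together with the estimate $N(M)\le N(\psi^I,i,j)$, their results also imply
the convergence in Theorem \ref{thm:main}, and our Lemma \ref{lem:step} follows
their pattern. That route takes Birkhoff's theorem as given.

The proofs of Birkhoff's theorem that we know contain an optimization or a
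differentiation. Eveson and Nussbaum \cite{EN} reduce it to an extremal problem
in two dimensions. Another short route, written out recently by Li and Yang
\cite[App.~A.1]{LY}, first bounds total variation by Hilbert distance and then
differentiates along a path from $v$ to $u$. Cohen and Fausti \cite{CF}
introduced the distance $d$, stressed that it is bounded, and proved Lemma
\ref{lem:linear} for general cones. Their proof, which builds on an argument of
Dubois, minimizes a rational function by differentiation and then applies
hyperbolic identities.

Our vectors $y,z$ are the standard reduction to two dimensions, and up to
scaling they also underlie the proof in \cite{CF}. What we add is
\eqref{eq:key}, which replaces the optimization that usually follows. We have
not seen this step elsewhere. Using $d$ in place of Hilbert's metric also makes
the fixed point theorem unnecessary, because \eqref{eq:forget} is already the
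Cauchy criterion.

\section{Discussion}

We have derived the spectral radius condition for LBP from the summation rule
\eqref{eq:sum}, the two relations \eqref{eq:key} and the triangle inequality.
The argument never divides by an entry of a factor, which is why Theorem
\ref{thm:main} needs no separate treatment of zeros.

Two further questions raised in \cite{MK} are not addressed here. One is how to
exploit local evidence efficiently beyond binary pairwise models. The other is
whether the refined binary condition always follows from Dobrushin's condition.

\begin{thebibliography}{10}

\bibitem{KFL}
F.~R. Kschischang, B.~J. Frey, and H.-A. Loeliger, ``Factor graphs and the
sum-product algorithm,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, no.~2,
pp.~498--519, 2001.

\bibitem{MK}
J.~M. Mooij and H.~J. Kappen, ``Sufficient conditions for convergence of the
sum-product algorithm,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~12,
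pp.~4422--4437, 2007. arXiv:cs/0504030.

\bibitem{IFW}
A.~T. Ihler, J.~W. Fisher, and A.~S. Willsky, ``Loopy belief propagation:
Convergence and effects of message errors,'' \emph{J. Mach. Learn. Res.},
vol.~6, pp.~905--936, 2005.

\bibitem{Birkhoff}
G.~Birkhoff, ``Extensions of Jentzsch's theorem,'' \emph{Trans. Amer. Math.
Soc.}, vol.~85, pp.~219--227, 1957.

\bibitem{GT}
A.~Gautier and F.~Tudisco, ``The contractivity of cone-preserving multilinear
mappings,'' arXiv:1808.04180, 2018.

\bibitem{CF}
S.~N. Cohen and E.~Fausti, ``Hyperbolic contractivity and the Hilbert metric on
probability measures,'' arXiv:2309.02413, 2023.

\bibitem{DM}
R.~Dechter and R.~Mateescu, ``A simple insight into iterative belief
propagation's success,'' in \emph{Proc. 19th Conf. on Uncertainty in Artificial
Intelligence}, 2003. arXiv:1212.2463.

\bibitem{Carli}
F.~P. Carli, ``Modeling and estimation of discrete-time reciprocal processes
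via probabilistic graphical models,'' arXiv:1603.04419, 2016.

\bibitem{EN}
S.~P. Eveson and R.~D. Nussbaum, ``An elementary proof of the Birkhoff--Hopf
theorem,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~117, pp.~31--55,
1995.

\bibitem{LY}
Z.~Li and K.~Yang, ``Spatial mixing and deterministic approximate counting of
multi-spin systems beyond bounded degree graphs,'' arXiv:2609.12352, 2026.

\end{thebibliography}

\end{document}
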